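\documentclass[11pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\G}{\mathcal{G}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\uni}{\lambda^{uni}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{The Dimension of Maximal Guarantees in Voting and Bargaining}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
When $n$ agents choose a lottery over $p$ outcomes, a guarantee is a distribution over ranks that can be promised to all of them, whatever their preferences. For $3\le n<p$, Bogomolnaia, Holzman and Moulin built from vetoes and random dictators $2^d$ simplices of maximal guarantees, of dimension $d=\lfloor\frac{p-1}{n}\rfloor$. They conjectured that no larger dimension occurs, and that no other mixture of the vertices of these simplices is maximal.

We settle both conjectures. The first fails for every $n\ge3$: the maximal set contains a polytope of dimension at least $\frac p2-\frac{n^4}{3}$. The reason is that fewer than $2n^3$ additional outcomes make up for the arrival of the $n$-th agent. The second conjecture holds if and only if $p\le n^2$.

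\medskip\noindent Keywords: \textit{worst case, maximal guarantees, voting by veto, random dictator, Horn's problem}
\end{abstract}

\section{Guarantees and degrees of freedom}

A committee of $n$ agents must choose a lottery over $p$ outcomes. Before anyone's preferences are known, the designer wants to promise each member a result at least as good, in the sense of stochastic dominance, as a fixed lottery over her own ranks. A promise that can always be kept is a \textit{guarantee}. It is \textit{maximal} if no other guarantee improves it. How much choice does the designer have among maximal guarantees?

Bogomolnaia, Holzman and Moulin \cite{BHM} introduced this model and showed that the set $\M(n,p)$ of maximal guarantees is a finite union of polytopes. Write $D(n,p)$ for the largest dimension of a polytope contained in $\M(n,p)$. It counts the parameters that the designer can tune independently without losing maximality.

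With two agents there are about $p/2$ such parameters. With three or more, the general construction of \cite{BHM} uses rounds of two kinds. In a veto round ($VT$) each agent discards an outcome. In a random dictator round ($RD$) each agent nominates one. A round consumes $n$ outcomes, so there is room for $d=\lfloor\frac{p-1}{n}\rfloor$ rounds, and each sequence of at most $d$ rounds defines a \textit{canonical} guarantee. By Theorem 2 of \cite{BHM}, the uniform lottery and the $d$ initial segments of a sequence of length $d$ span a simplex of maximal guarantees. We call these $2^d$ simplices canonical.

Section 6 of \cite{BHM} makes two conjectures. The \textit{dimension conjecture} is that $d$ is the largest dimension of a component of $\M(n,p)$. The \textit{mixture conjecture} is that a mixture of canonical guarantees is maximal only if it lies in a canonical simplex.

\paragraph{\textit{Example: three agents}}
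Take ten outcomes and list the ranks from worst to best. A veto round followed by a random dictator round gives
$\lambda=\frac13(0,1,1,0,0,0,0,1,0,0)$. Three random dictator rounds give
$\mu=\frac19(1,1,1,1,1,1,0,1,1,1)$. The two sequences differ from the first round on, yet
\[
\tfrac14\lambda+\tfrac34\mu=\tfrac1{12}(1,2,2,1,1,1,0,2,1,1)
\]
is maximal. Nothing of the kind happens with nine outcomes or fewer.

With more outcomes the canonical simplices are no longer the largest pieces of the maximal set. We show that $D(3,p)\ge\lfloor\frac{p-32}{2}\rfloor$. For $p=96$ this is $32$, while $d=31$. For $p=1000$ it is $484$, while $d=333$.

\paragraph{The punchline}
The number of degrees of freedom does not fall like $p/n$. Up to a term independent of $p$, a committee of any size has at least as many as two bargainers. A bounded number of ranks can be arranged so that, at every profile, some agent gets strictly more than she was promised on the remaining ranks. On those ranks the designer is free to solve a problem with $n-1$ agents.

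\subsection{Contents of the paper}

Section 2 discusses earlier work. Section 3 recalls what we need from \cite{BHM} and introduces \textit{schedules}, which constrain only some of the ranks. Section 4 shows how to add an agent (Proposition 1).

Section 5 has the two main results. Theorem 1 gives $D(n,p)\ge\frac p2-\frac{n^4}3$, which determines $D(n,p)$ up to a factor $2+o(1)$ for fixed $n$. Its Corollary extends the construction of the $2^d$ canonical simplices. Theorem 2 says that the mixture conjecture is true exactly when $p\le n^2$. Section 6 states what remains open. The two longer proofs are in the Appendix, section 7.

\section{Related literature}

The closest work is \cite{BHM}, from which we take the model, the duality, and the composition of guarantees. Besides the canonical simplices, that paper describes $\M(n,p)$ for $n=2$, for $p\le n$, and for most pairs with $p\le 2n$. It also exhibits some non canonical maximal guarantees, none of them in a polytope of dimension above $d$. Our use of profiles in which the agents' worst outcomes cover a given set is adapted from its arguments with balanced families. We know of no later progress on either conjecture.

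The random dictator goes back to Gibbard \cite{Gib}, and voting by veto to Mueller \cite{Mue} and Moulin \cite{Mou}. Kirneva and N\'u\~nez \cite{KN} study the equilibria of simultaneous veto mechanisms. Bogomolnaia and Moulin \cite{BM} look for unimprovable guarantees in fair division with transferable utility.

One half of Theorem 2 uses the solution of Horn's problem on sums of Hermitian matrices, due to Klyachko \cite{Kly} and to Knutson and Tao \cite{KT}; see the expositions \cite{Ful} and \cite{BVW}. We need only the convexity of the set of possible spectra. The trace argument of section 7.2 is the classical one of Hersch and Zwahlen \cite{HZ}, and its equality case is in the spirit of Theorem 5 in \cite{Ful}. Theorem 1 does not use any of this.

\section{Feasible guarantees and schedules}

The set of outcomes is $A$, with $|A|=p$. Rank $1$ is the worst. Since ties can be broken arbitrarily, all profiles consist of strict orders. An agent's $m$-\textit{tail} is the set of her $m$ worst outcomes, and her $m$-\textit{head} is the set of her $m$ best. For $y\in\mathbb R^A$ we write $y(T)=\sum_{x\in T}y_x$, and $\one_T$ is the indicator of $T$.

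For a lottery $\lambda$ over the ranks, put $\Lambda(m)=\lambda_1+\cdots+\lambda_m$. Then $\lambda$ is a guarantee, written $\lambda\in\G(n,p)$, if at each profile some lottery $\ell$ over $A$ has $\ell(T)\le\Lambda(|T|)$ for every tail $T$ of every agent. One lottery dominates another if its cumulative function is pointwise no larger. The undominated elements of $\G(n,p)$ form $\M(n,p)$. The uniform lottery is $\uni$, and $u^*$ is the increasing rearrangement of $u\in\mathbb R^A$.

We use the following results of \cite{BHM}, numbered as in the arXiv version.

\begin{itemize}
\item[(F1)] (Lemma 1 and its Corollary.) $\G(n,p)$ is a polytope. A lottery $\lambda$ belongs to it if and only if $\sum_i\lambda\cdot u_i^*\le0$ whenever $\sum_iu_i=0$.

\item[(F2)] (Propositions 1 and 2.) $\uni$ is maximal, and is the only maximal guarantee if $p\le n$. The set $\M(2,p)$ consists of the lotteries equal to their reversal $\widetilde\lambda=(\lambda_p,\dots,\lambda_1)$. So $D(2,p)=\lfloor\frac{p-1}2\rfloor$.

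\item[(F3)] (Proposition 3.) If $\lambda\ne\uni$ is maximal, so is every lottery on the ray from $\uni$ through $\lambda$. There is an involution $\lambda\mapsto\lambda^\star$ preserving $\M(n,p)$. It fixes $\uni$ and maps the lotteries on the ray of direction $\lambda-\uni$ onto those on the ray of direction $\uni-\widetilde\lambda$.

\item[(F4)] (Lemma 3.) Put $VT\otimes\lambda=(0,\lambda,0,\dots,0)$, with $n-1$ final zeros, and $RD\otimes\lambda=(VT\otimes\lambda^\star)^\star$. Both operations map $\G(n,p)$ into $\G(n,p+n)$, and $\M(n,p)$ into $\M(n,p+n)$.

\item[(F5)] (Lemma 2 and section 7.1.) If $\lambda$ is maximal, then $\lambda\cdot z=0$ for some $z$ with $z_1<\cdots<z_p$ that is a sum of vectors of the form $\sum_iu_i^*$ with $\sum_iu_i=0$.
\end{itemize}

The canonical guarantee of a word $\Gamma^1\cdots\Gamma^h$ in the letters $VT,RD$, with $1\le h\le d$, is $\Gamma^1\otimes\cdots\otimes\Gamma^h\otimes\uni$, the last lottery being on $p-hn$ ranks. It is uniform on its support $I$. Its dual belongs to the word with the two letters exchanged, and has support $I^\star=\{p+1-m:m\notin I\}$ (\cite{BHM}, section 4.3).

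It will be convenient to allow negative weights, and to leave some ranks unconstrained.\smallskip

\textbf{Definition 1} \textit{A schedule $X$ consists of a total $X(p)\in\mathbb R$ and of caps $X(m)\in\mathbb R$ for $m$ in a set $S\subseteq\{1,\dots,p-1\}$. It is feasible for $n$ agents if at each profile there is $y\in\mathbb R^A$, of arbitrary signs, such that $y(A)=X(p)$ and $y(T)\le X(|T|)$ for every tail $T$ with $|T|\in S$.}\smallskip

We write $Y\le X$ if $Y$ has the same domain and total as $X$, and no larger caps. A feasible $X$ is \textit{frozen} on $S_0\subseteq S$ if every feasible $Y\le X$ agrees with $X$ on $S_0$. It is \textit{minimal} if it is frozen on $S=\{1,\dots,p-1\}$. Feasibility is preserved by convex combinations and by raising caps. Both feasibility and minimality are preserved by positive scaling and by adding a linear function of $m$.\smallskip

\textbf{Lemma 1} \textit{A lottery $\lambda$ is a guarantee if and only if the schedule $\Lambda$ is feasible. It is maximal if and only if $\Lambda$ is minimal.}\smallskip

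\textbf{Proof.} A guarantee clearly gives a feasible schedule. Conversely, let $\Lambda$ be feasible and $\sum_iu_i=0$. Take $y$ for a profile that orders the outcomes consistently with the $u_i$. Summation by parts gives $y\cdot u_i\ge\lambda\cdot u_i^*$ for all $i$. Adding these inequalities gives the condition in (F1).

If $\Lambda$ is minimal then $\lambda$ is maximal. Conversely, let $\lambda$ be maximal and let $Y\le\Lambda$ be feasible. The lottery $\frac12(\lambda+\uni)$ has full support and is maximal by (F3). For small $\eta>0$, the feasible schedule $\eta Y+(\frac12-\eta)\Lambda+\frac12\Lambda^{uni}$ is the cumulative function of a lottery dominating it. Hence $Y=\Lambda$. $\blacksquare$\smallskip

\textbf{Lemma 2} \textit{Consider a family of feasible schedules with the same domain and total, all frozen on $S_0$. If their restrictions to $S_0$ fill a polytope of dimension $D$, then $D(n,p)\ge D$.}\smallskip

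\textbf{Proof.} Subtracting a linear function, we may assume that the total is $0$. Let $K$ be the cone of feasible schedules with full domain and total $0$. By Lemma 1 it is generated by the functions $\Lambda-\Lambda^{uni}$ with $\lambda\in\G(n,p)$, so it is polyhedral. Two opposite orders show that $f(m)+f(p-m)\ge0$ for $f\in K$.

There are finitely many profiles, so each $X$ in the family extends to an element of $K$ by means of large caps. The elements of $K$ below this extension form a compact set, which therefore contains a minimal schedule. That schedule agrees with $X$ on $S_0$.

If a point in the relative interior of a face of $K$ is minimal, then so is every point of that face. Thus the minimal schedules in $K$ form a finite union of faces, and one of these faces has dimension at least $D$. By Lemma 1, a neighbourhood of $0$ in this face, translated by $\Lambda^{uni}$, consists of maximal guarantees. $\blacksquare$

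\section{Adding one agent}

Throughout this section $n\ge3$. We transform a guarantee for $n-1$ agents into a schedule for $n$ agents, in two stages.

\subsection{Padding by vetoes}

The first stage moves the relevant ranks away from the two ends. Fix $p'\ge1$, and put $t=2n-3$ and $N=p'+(n-1)t$. Let $\Lambda$ be any schedule on $p'$ outcomes with full domain and total $1$, and set $\Lambda(0)=0$. Define a schedule $\varphi_\Lambda$ on $N$ outcomes, with total $0$, by
\[
\varphi_\Lambda(t+m)=\Lambda(m)-\frac{t+m}{N}\qquad(0\le m<p').
\]
Its domain is contained in $\{2n-3,\dots,N-2\}$.\smallskip

\textbf{Lemma 3} \textit{With $n-1$ agents:}

\noindent $i)$ \textit{if $\varphi_\Lambda$ is feasible, so is $\Lambda$;}

\noindent $ii)$ \textit{if $\Lambda$ is the cumulative function of a guarantee, then $\varphi_\Lambda$ is feasible.}\smallskip

\textbf{Proof.} Adding $1/N$ to every outcome, we may work with the caps $\Lambda(m)$ at sizes $t+m$, and total $1$.

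\textit{Statement} $i)$. Given a profile on a set $B$ of $p'$ outcomes, add disjoint blocks $V_1,\dots,V_{n-1}$ of size $t$. Agent $i$ ranks $V_i$ lowest, then $B$, then the other blocks. We obtain $y$ with $y(V_i)\le0$ and $y(V_i)+y(U)\le\Lambda(|U|)$ for each proper tail $U$ of agent $i$ in $B$. For every $i$, transfer the weight $y(V_i)$ to agent $i$'s worst outcome in $B$. The resulting vector on $B$ has total $1$ and meets the caps $\Lambda$.

\textit{Statement} $ii)$. Discard $(n-1)t$ outcomes including everybody's $t$-tail, and implement the guarantee on the others. A tail of size $t+m$ contains at most $m$ of the remaining outcomes, and $\Lambda$ is nondecreasing. $\blacksquare$

\subsection{Making one agent slack}

Put
\[
\gamma=n-1,\qquad k=2n-1,\qquad j=\gamma k-2,\qquad r=\gamma j-2n+5 .
\]
Fix $N$ and a nonempty set $S\subseteq\{2n-3,\dots,N-2\}$, and let
\[
p=N+r+j+2=N+nj-2n+7 .
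\]
Given $\eps>0$ and a schedule $\varphi$ on $N$ outcomes with domain $S$ and total $0$, define a schedule $X=X[\eps,\varphi]$ on $p$ outcomes by
\begin{gather*}
X(p)=n\gamma-\eps,\qquad X(k)=1,\qquad X(r)=X(p-j)=\gamma^2-\eps,\\
X(r+1+m)=\gamma^2+\varphi(m)\quad(m\in S).
\end{gather*}
Write $P_i$ for agent $i$'s $k$-tail, $Q_i$ for her $r$-tail and $H_i$ for her $j$-head. The tails of size $r+1+m$, $m\in S$, are her \textit{middle} tails. Apart from the total and the middle tails, the constraints read
\begin{equation}\label{special}
y(P_i)\le1,\qquad y(Q_i)\le\gamma^2-\eps,\qquad y(H_i)\ge\gamma .
\end{equation}

\textbf{Proposition 1}

\noindent $i)$ \textit{If $X[\eps,\varphi]$ is feasible for $n$ agents, then $\varphi$ is feasible for $n-1$ agents.}

\noindent $ii)$ \textit{There is $\eps>0$ with the following property. If $\varphi$ is feasible for $n-1$ agents, then $X[\eps,\delta\varphi]$ is feasible for $n$ agents for all small enough $\delta>0$.}\smallskip

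The sizes are chosen so that the constraint on $Q_i$ can bind only if the head $H_i$ is covered by the other agents' $k$-tails. If two heads are covered in this way, some weight can be saved, and everybody has slack in the middle. So a hard profile singles out one agent, and it turns out that it can never make all $n$ agents bind in the middle. This is statement $ii)$, proved in the Appendix.\smallskip

\textbf{Proof of statement $i)$.} Fix a profile of agents $2,\dots,n$ on a set $B$ of size $N$. Add the following pairwise disjoint sets of outcomes: a singleton $\{c\}$, a pair $E$, two sets $H_1,H_2$ of size $j$, and sets $H_3^+,\dots,H_n^+$ of size $j-2$. This makes $p$ outcomes in all.

Put $H_i=H_i^+\cup E$ for $i\ge3$. Partition $H_1\cup E$ into sets $P_2,\dots,P_n$ of size $k$, with $E\subset P_2$. The set $Q_1=\{c\}\cup H_2\cup H_3^+\cup\cdots\cup H_n^+$ has size $r$. Agent $1$ ranks $Q_1$ lowest and $H_1$ highest. For $i\ge2$ let $T_i=A\setminus(B\cup\{c\}\cup H_i)$, which has size $r+1$ and contains $P_i$. From worst to best, agent $i$ ranks
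\[
P_i,\qquad T_i\setminus P_i,\qquad B\text{ (in the given order)},\qquad c,\qquad H_i .
\]

Let $y$ meet the schedule at this profile. By (\ref{special}), $y(H_1\cup E)\le\gamma\le y(H_1)$, so $y(E)\le0$. The sets $H_1\cup E$, $Q_1$ and $B$ partition $A$, so
\[
y(B)\ge(n\gamma-\eps)-\gamma-(\gamma^2-\eps)=0 .
\]
For $i\ge2$ we have $\one_{T_i}=\sum_{l\ne i}\one_{H_l}-(n-3)\one_E$, and hence $y(T_i)\ge\gamma^2$. The middle constraints now give $y(U)\le\varphi(m)$ whenever $U$ is the $m$-tail in $B$ of an agent $i\ge2$ and $m\in S$. Restrict $y$ to $B$ and subtract $y(B)\ge0$ from one coordinate. The result meets $\varphi$. $\blacksquare$

\section{General results with three or more agents}

\subsection{The dimension of the maximal set}

\textbf{Theorem 1} \textit{Let $n\ge3$ and $\kappa_n=2n^3-n^2-8n+10$. For all $p\ge1$:}

\noindent $i)$ \ $D(n,p+\kappa_n)\ge D(n-1,p)$;

\noindent $ii)$ \ $D(n,p)\ge\dfrac p2-\dfrac{n^4}{3}$.

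\noindent\textit{In particular $D(n,p)>\lfloor\frac{p-1}n\rfloor$ whenever $p\ge2n^4$.}\smallskip

\textbf{Proof}

\textit{Statement} $i)$. Write $p'$ for the number of outcomes in the problem with $n-1$ agents. The two stages of section 4 add
$(n-1)(2n-3)+nj-2n+7=\kappa_n$ outcomes. Take a polytope $\Phi\subseteq\M(n-1,p')$ of dimension $D(n-1,p')$, and put $X_\lambda=X[\eps,\delta\varphi_\Lambda]$ for $\lambda\in\Phi$. By statement $ii)$ of Lemma 3 and of Proposition 1, we can choose $\eps,\delta>0$ so that $X_\lambda$ is feasible at every vertex of $\Phi$. As $X_\lambda$ is affine in $\lambda$, it is feasible on all of $\Phi$.

We claim that $X_\lambda$ is frozen on $S_0=\{r+1+t+m:1\le m<p'\}$. Let $Y\le X_\lambda$ be feasible, and raise its caps outside $S_0$ to those of $X_\lambda$. The result is feasible and equals $X[\eps,\delta\varphi_{\Lambda'}]$ for some schedule $\Lambda'\le\Lambda$. By statement $i)$ of Proposition 1 and of Lemma 3, $\Lambda'$ is feasible for $n-1$ agents. By Lemma 1, $\Lambda'=\Lambda$, which proves the claim. The restriction of $X_\lambda$ to $S_0$ determines $\lambda$, so Lemma 2 applies.

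\textit{Statement} $ii)$. We use induction on $n$. The inequality holds for $n=2$ by (F2). For $n\ge3$,
\[
2\big(n^4-(n-1)^4\big)-3\kappa_n=2n^3-9n^2+32n-32>0 .
\]
So the bound is negative if $p\le\kappa_n$. If $p>\kappa_n$, statement $i)$ gives
\[
D(n,p)\ge\frac{p-\kappa_n}2-\frac{(n-1)^4}3\ge\frac p2-\frac{n^4}3 .
\]
For $p\ge2n^4$ this is at least $p/3$, which exceeds $\lfloor\frac{p-1}n\rfloor$. $\blacksquare$\smallskip

Since $\kappa_3=31$, statement $i)$ gives the bound on $D(3,p)$ announced in section 1. Composing with vetoes and random dictators yields many large polytopes.\smallskip

\textbf{Corollary} \textit{Let $3\le n<p$ and $0\le h\le d$. Then $\M(n,p)$ contains $2^h$ distinct polytopes of dimension}
\[
h+D(n,p-hn)\ \ge\ h+\frac{p-hn}2-\frac{n^4}3 .
\]

\textbf{Proof.} Let $\Phi$ be a polytope in $\M(n,p-n)$. By (F3) and (F4), the pyramid with apex $\uni$ and base $VT\otimes\Phi$ lies in $\M(n,p)$, and so does its dual. Both are polytopes of dimension $1+\dim\Phi$, and each determines $\Phi$. The coordinate $\lambda_p$ is a smallest one in the pyramid and a largest one in its dual, so the two types meet only at $\uni$. Now use induction on $h$. $\blacksquare$\smallskip

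The case $h=d$ gives back the number and the dimension of the simplices in Theorem 2 of \cite{BHM}.

\subsection{Mixtures of canonical guarantees}

\textbf{Theorem 2} \textit{Let $3\le n<p$.}

\noindent $i)$ \textit{If $p\le n^2$, a convex combination of $\uni$ and canonical guarantees is maximal only if it lies in a canonical simplex.}

\noindent $ii)$ \textit{If $p>n^2$, take the canonical guarantees $VT\otimes RD$ and $RD\otimes\cdots\otimes RD$ ($n$ rounds). Every mixture of the two with positive weights is maximal, and lies in no canonical simplex.}\smallskip

Statement $i)$ is proved in the Appendix.\smallskip

\textbf{Proof of statement $ii)$.} Put $q=p-n^2$. The two supports are $\{2,\dots,n\}\cup\{p-n+1\}$ and $\{1,\dots,n(n-1)\}\cup\{p-n+1,\dots,p\}$. After scaling and subtracting a constant from every coordinate, the mixture becomes
\[
x=(0,\underbrace{\alpha,\dots,\alpha}_{n-1},\underbrace{0,\dots,0}_{n(n-2)},\underbrace{-1,\dots,-1}_{q},\alpha,\underbrace{0,\dots,0}_{n-1}),\qquad\alpha>0 .
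\]
In a canonical simplex whose word begins with $VT$, the first coordinate is always a smallest one. If the word begins with $RD$, the last coordinate is always a largest one. Neither is true of $x$.

Let $X$ be the cumulative function of $x$, so $X(p)=n\alpha-q$. It is feasible, and by Lemma 1 we must show that any feasible $Y\le X$ equals $X$. A vector $y$ meeting $Y$ gives weight at most $0$ to each agent's worst outcome $w_i$, and at least $\alpha$ to each $n$-head. We use profiles in which the $w_i$ are distinct.

\textit{Sizes $2\le m\le n(n-1)$.} Put $h=\min\{m,n\}-1$, so that $X(m)=h\alpha$. Let agent $1$'s $m$-tail avoid $w_2,\dots,w_n$. Partition it into nonempty sets $U_2,\dots,U_{h+1}$ of size at most $n$, with $w_1\in U_2$ and $|U_2|\ge2$. For $2\le i\le h+1$, let agent $i$'s $n$-head be $U_i$ completed by worst outcomes of other agents. Then $y(U_i)\ge\alpha$, so $Y(m)\ge h\alpha$.

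\textit{Sizes $1$ and $p-n$.} Take $m=2$ above. Agent $2$'s $n$-head is $U_2\cup\{w_3,\dots,w_n\}$, and $y(U_2)\le\alpha$. So this head has weight exactly $\alpha$, and $y_{w_3}=0$. Hence $Y(p-n)=X(p-n)$ and $Y(1)=X(1)$.

\textit{Sizes $m=n(n-1)+s$ with $0<s<q$.} Take disjoint $n$-heads. Agents $1$ and $2$ each rank the others' heads lowest, followed by the remaining $q$ outcomes in opposite orders. Put $m'=n(n-1)+q-s$. Agent $1$'s $m$-tail and agent $2$'s $m'$-tail together cover $A$, and overlap exactly in the heads of agents $3,\dots,n$. Thus
\[
Y(m)+Y(m')\ge X(p)+(n-2)\alpha=X(m)+X(m'),
\]
which forces $Y(m)=X(m)$.

\textit{Sizes $m>p-n$.} Let agent $1$'s $(p-m)$-head consist of worst outcomes of other agents. Then $Y(m)\ge X(p)=X(m)$. $\blacksquare$

\section{Concluding comments}

Theorem 2 settles the mixture conjecture for every $n$ and $p$. Theorem 1 refutes the dimension conjecture for every $n\ge3$, but it does not determine $D(n,p)$. It shows that $\liminf_{p\to\infty}D(n,p)/p$ is nondecreasing in $n$ and lies between $\frac12$ and $1$. Three questions remain.

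\begin{itemize}
\item Is $D(n,p)=(\frac12+o(1))p$ for fixed $n$? We have neither a matching upper bound nor a better construction.
\item What is the least $p$ with $D(n,p)>d$? We have not tried to optimise the term $n^4$.
\item Can a polytope of dimension close to $p/2$ be implemented by simple protocols? Our construction uses the whole profile, and it fills in the unconstrained ranks by a compactness argument.
\end{itemize}

\section{Appendix}

\subsection{Proof of Proposition 1, statement $ii)$}

Fix a profile. We call the sets $P_i$ \textit{bottoms} and the sets $H_i$ \textit{heads}. The \textit{long} tails of agent $i$ are $Q_i$ and her middle tails. Each contains $P_i$, is disjoint from $H_i$, and has at most $p-j-3$ elements. A middle tail has at least $\gamma j+3$ elements. Also $p>nj+2$, because $N\ge2n-1$.

We construct three vectors, the first two independently of $\varphi$.

\begin{itemize}
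\item[(L0)] $y_0\ge0$ has total $n\gamma$, with $y_0(P_i)\le1$ and $y_0(H_i)\ge\gamma$ for all $i$. It follows that $y_0(T)\le\gamma^2$ for every long tail $T$. Call a bottom or a long tail \textit{tight} if its bound is attained.
\item[(L1)] $y_1$ has total $-1$, and $y_1(H_i)=0$ for all $i$. Its weight is at most $0$ on tight bottoms and on tight middle tails, and at most $-1$ on every tight $Q_i$. Call a tight middle tail $T$ \textit{critical} if $y_1(T)=0$.
\item[(L2)] $y_2$ has total $0$ and vanishes on the heads, the tight bottoms and the tight $Q_i$. Moreover $y_2(T)\le\varphi(|T|-r-1)$ for every critical tail $T$.
\end{itemize}

This is enough. Choose $\eps$ so small that the constraints which are not tight hold strictly at $y_0+\eps y_1$, for the schedule $X[\eps,0]$. Then $y_0+\eps y_1+\delta y_2$ meets $X[\eps,\delta\varphi]$ for all small $\delta>0$. As there are finitely many profiles, the choices can be made uniformly. If no tail is critical we take $y_2=0$.\smallskip

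\noindent\textit{Step 1. Profiles at which weight can be saved.}
Call $z\ge0$ \textit{admissible} if $z(P_i)\le1$ and $z(H_i)\ge\gamma$ for all $i$. Let $F$ be the set of outcomes that lie in no bottom.

Suppose some admissible $z$ has total less than $n\gamma$. Obtain $y_0$ by spreading the missing weight evenly over $F$. The complement of a long tail of agent $i$ avoids $P_i$ and has at least $j+3>\gamma k$ elements, so it meets $F$. It also contains $H_i$, so its weight exceeds $\gamma$. Thus no long tail is tight. We let $y_1$ put weight $-1$ on one outcome outside all heads, and we are done.

From now on, assume that no admissible vector has total less than $n\gamma$.\smallskip

\noindent\textit{Step 2. Construction of $y_0$.}
Call agent $i$ \textit{covered} if $H_i\cap F=\emptyset$. For each uncovered agent fix $f_i\in H_i\cap F$. For a covered agent the vector
\[
\zeta_i=\sum_{l\ne i}\one_{P_l}-\one_{H_i}
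\]
is nonnegative and integral, with total $2$. So its support $Z_i$ has at most two points. For $l\ne i$, every point of $P_l\setminus Z_i$ lies in $H_i$, and in no bottom other than $P_l$.

Suppose that at least two agents are covered. Since $k>2(n-1)$, each $P_l$ has a point outside all the sets $Z_i$ with $i\ne l$ covered. This point lies in no other bottom, and lies in $H_i$ for every covered $i\ne l$. Put weight $1$ on each of these $n$ points, and add weight $\gamma$ at $f_i$ for each uncovered $i$. This vector is admissible, with total at most $n+(n-2)\gamma<n\gamma$, a contradiction.

So at most one agent is covered. If there is one, let it be agent $1$ and put $Z=Z_1$. Otherwise put $Z=\emptyset$. Let $H_i^+=H_i\setminus Z$. When agent $1$ is covered, the sets $P_l\setminus Z$, $l\ge2$, partition $H_1^+$.

Define an admissible $z$ of total $n\gamma$ as follows. Each uncovered agent $i$ contributes $\gamma$ at $f_i$. If agent $1$ is covered, we also spread one unit evenly over each $P_l\setminus Z$, $l\ge2$.

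We claim that the sets $H_i^+$ are pairwise disjoint. Suppose $x$ lies in two of them. If agent $1$ is covered and $x\in H_1^+$, then $0<z_x\le1$, and we can reduce by $z_x$ the contribution of an uncovered agent whose head contains $x$. Otherwise $x$ lies in the heads of two uncovered agents, and every bottom containing $x$ has weight $0$. Then we can add one unit at $x$ and reduce each of the two contributions by one. In both cases we get an admissible vector of smaller total, which proves the claim.

Obtain $y_0$ from $z$ by taking, for each uncovered $i$, weight $\frac1{2n}$ from $f_i$ and spreading it evenly over $H_i^+$. Then $y_0$ satisfies (L0), its support is $\bigcup_iH_i^+$, and $y_0(H_i^+)=\gamma$ for all $i$. The tight bottoms are $P_2,\dots,P_n$ if agent $1$ is covered, and there are none otherwise. A long tail of agent $i$ is tight exactly when it contains $H_l^+$ for all $l\ne i$.\smallskip

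\noindent\textit{Step 3. Counting in tight tails.}
Let $C$ be the nonempty set of outcomes that lie neither in $Z$ nor in any head. It is disjoint from the tight bottoms. For $x\in Z$, let $\nu(x)$ be the number of heads containing $x$. For a tight long tail $T$ of agent $i$, put
\[
\tau(x,T)=\nu(x)-\one_{H_i\cup T}(x)\ \ge\ -1 .
\]
The following identities are checked pointwise:
\begin{align}
\one_T&=\sum_{l\ne i}\one_{H_l}-\sum_{x\in Z}\tau(x,T)\,\one_{\{x\}}+\one_{T\cap C},\label{idT}\\
\one_A&=\sum_{l}\one_{H_l}-\sum_{x\in Z}(\nu(x)-1)\,\one_{\{x\}}+\one_{C}.\label{idA}
\end{align}
In particular
\begin{equation}\label{size}
|T|=\gamma j-\sum_{x\in Z}\tau(x,T)+|T\cap C| .
\end{equation}
A middle tail has at least $\gamma j+3$ elements and $|Z|\le2$. Therefore \textit{every tight middle tail meets $C$}.

A point $x\in Z$ either lies in two of the bottoms $P_2,\dots,P_n$, or lies in one of them and not in $H_1$. Either way we have two agents whose heads miss $x$, so $\tau(x,T)\le\nu(x)\le n-2$. If $\tau(x,T)=n-2$, then no other head misses $x$, and $x\notin H_i\cup P_i$. So $i$ is one of the two agents, and only the second alternative is possible. We have shown:

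\begin{itemize}
\item[($*$)] If $\tau(x,T)=n-2$, then $T$ is a tail of agent $1$, $\zeta_1(x)=1$, $\nu(x)=n-2$, and $x\in H_l\cup P_l$ for every $l\ge2$.
\end{itemize}

\noindent\textit{Step 4. Construction of $y_1$.}
If no $Q_i$ is tight, take $y_1=-\one_C/|C|$. Then (L1) holds and no tail is critical.

Suppose now that some $Q_i$ is tight. By (\ref{size}),
\[
\sum_{x\in Z}\tau(x,Q_i)=2n-5+|Q_i\cap C|>2(n-3),
\]
so some $e\in Z$ has $\tau(e,Q_i)=n-2$. By ($*$), agent $1$ is covered and $Q_1$ is the only tight $Q_i$. Also $\zeta_1=\one_Z$ with $Z=\{e,e'\}$, and $\nu(e)=n-2$. The last display and (\ref{idA}) give
\begin{equation}\label{eprime}
\tau(e',Q_1)=n-3+|Q_1\cap C|,\qquad |C|=N+\nu(e')-(n-3).
\end{equation}
In particular $|Q_1\cap C|\le1$, and $\nu(e')$ is $n-3$ or $n-2$.

\textit{Case 1. $Q_1\cap C=\{c\}$.} Take $y_1=-\one_{\{c\}}$, which satisfies (L1). Here ($*$) applies to $e'$ as well as to $e$, so $B=C\setminus\{c\}$ has $N$ elements. A critical tail $T$ avoids $c$, so it is not a tail of agent $1$. By ($*$), it has $\tau(e,T)=\tau(e',T)=n-3$.

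\textit{Case 2. $Q_1\cap C=\emptyset$.} Define a vector $w$ by $w_e=1$ and $w_{e'}=-1$. For each $l\ge2$, put weight $-w(H_l\cap Z)$ on one point of $H_l^+$, and weight $-w(P_l\cap Z)$ on one point of $P_l\setminus Z$. All other coordinates are $0$. Then $w(H_l)=w(P_l)=0$ for $l\ge2$. Also $w(H_1)=0$, because $\one_{H_1}=\sum_{l\ge2}\one_{P_l}-\one_Z$. By (\ref{idT}) and (\ref{idA}), for every tight long tail $T$,
\[
w(T)=\tau(e',T)-\tau(e,T),\qquad w(A)=\nu(e')-(n-2).
\]
In particular $w(Q_1)=-1$.

Let $T$ be a tight middle tail. Then $\tau(e,T)\ge\nu(e)-1=n-3$. Moreover $\tau(e',T)\le n-3$. This follows from ($*$) for the agents $i\ge2$, and from $T\supset Q_1$ and (\ref{eprime}) for agent $1$. Hence $w(T)\le0$.

If $\nu(e')=n-2$, take $y_1=w-\one_C/|C|$. Then (L1) holds and no tail is critical.

If $\nu(e')=n-3$, take $y_1=w$. Again (L1) holds, and $B=C$ has $N$ elements. A critical tail $T$ has $\tau(e,T)=\tau(e',T)=n-3=\nu(e')$, so $e'\notin T$. But $e'$ lies in some bottom $P_l$, so agent $l$ has no critical tail.\smallskip

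\noindent\textit{Step 5. Construction of $y_2$.}
In both situations where critical tails may exist, we have found a set $B$ of size $N$ that is disjoint from the heads, the tight bottoms and $Q_1$. At most $n-1$ agents have a critical tail. For each critical tail $T$, (\ref{size}) gives
\[
|T|=\gamma j-2(n-3)+|T\cap B|=r+1+|T\cap B| .
\]
Restrict the orders of these agents to $B$. Since $\varphi$ is feasible for $n-1$ agents, some vector on $B$ meets $\varphi$ for all of them. Extend it by zero to get $y_2$. The set $T\cap B$ is a tail of size $|T|-r-1$ of the restricted order, so (L2) holds. $\blacksquare$

\subsection{Proof of Theorem 2, statement $i)$}

We use the following theorem (\cite{Kly}, \cite{KT}; see also \cite{Ful}, \cite{BVW}).

\begin{itemize}
\item[(H)] The $n$-tuples of increasingly ordered spectra of Hermitian $p\times p$ matrices $M_1,\dots,M_n$ with $\sum_iM_i=0$ form a convex cone.
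\end{itemize}

\noindent\textit{Step 1. Reduction.}
Say that two guarantees \textit{clash} if no mixture of them with positive weights is maximal. A convex combination giving positive weight to two clashing guarantees is not maximal, since that part of it can be improved. So it suffices to show that two canonical guarantees clash when neither word is an initial segment of the other.

Clashing is preserved by $VT\otimes$, which is affine and preserves feasibility and strict domination. It is preserved by duality, by (F3), and hence by $RD\otimes$. We may therefore delete the common initial segment of the two words, which only decreases $p$.

So let the word of $\lambda$ begin with exactly $a\ge1$ letters $VT$, and that of $\mu$ with exactly $b\ge1$ letters $RD$. Passing to the duals if necessary, assume $b\le a$. Since $p\le n^2$, we have $a\le d\le n-1$.

Let $I$ and $J$ be the supports of $\lambda$ and $\mu$. Then $I=a+I'$, where $I'\subseteq\{1,\dots,p-na\}$ is the support for the rest of the word. That rest is empty or begins with $RD$, so $I'$ contains both $1$ and $p-na$. The same description applies to $J^\star$, with $b$ in place of $a$. It yields
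\begin{equation}\label{J}
\{1,\dots,n-1\}\subseteq J,\qquad p-b\notin J .
\end{equation}

\noindent\textit{Step 2. Canonical protocols for subspaces.}
Take $n$ complete flags $F_i^1\subset\cdots\subset F_i^p=\mathbb C^p$, with $\dim F_i^s=s$. For a set $L$ of ranks, let $g_L(s)$ be the number of its elements larger than $p-s$. A subspace $V$ \textit{serves} $L$ if $\dim V=|L|$ and $\dim(V\cap F_i^s)\ge g_L(s)$ for all $i$ and $s$.

First, let $L=h+L'$ with $L'\subseteq\{1,\dots,p-nh\}$. The intersection $\bigcap_iF_i^{p-h}$ has dimension at least $p-nh$. Let $W$ be any subspace of it of dimension exactly $p-nh$.

\begin{itemize}
\item[($**$)] If $V\subseteq W$ serves $L'$ for the flags induced on $W$, then $V$ serves $L$.
\end{itemize}

Indeed $g_L(s)=0$ for $s\le(n-1)h$, and $V\subseteq F_i^s$ for $s\ge p-h$. In between, $\dim(W\cap F_i^s)\ge s-(n-1)h$ and $g_L(s)=g_{L'}(s-(n-1)h)$.

Second, if $V$ serves $L$, then $V^\perp$ serves $L^\star$ for the flags $(F_i^{p-s})^\perp$. Indeed
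\[
\dim\big(V^\perp\cap(F_i^{p-s})^\perp\big)=s-|L|+\dim(V\cap F_i^{p-s})\ge s-|L|+g_L(p-s)=g_{L^\star}(s).
\]

These two facts handle words beginning with $VT$ and with $RD$ respectively. By induction on the length of the word, for any flags, the support of every canonical guarantee is served by some subspace. The induction starts from the empty word, whose support is served by the whole space.\smallskip

\noindent\textit{Step 3. Hermitian matrices.}
Suppose that a mixture of $\lambda$ and $\mu$ with positive weights is maximal, and take $z$ from (F5). By (F1), $\lambda\cdot z\le0$ and $\mu\cdot z\le0$. So both vanish:
\[
\sum_{m\in I}z_m=\sum_{m\in J}z_m=0 .
\]
If $\sum_iu_i=0$, diagonal matrices show that $(u_1^*,\dots,u_n^*)$ and all its cyclic shifts lie in the cone of (H). Adding these tuples over all the summands of $z$, we find that $(z,\dots,z)$ lies in the cone. So there are Hermitian matrices $M_1,\dots,M_n$ with sum zero, each with the simple spectrum $z$. Let $e_i^m$ be a unit eigenvector of $M_i$ for $z_m$, and let $F_i^s$ be spanned by the $e_i^m$ with $m>p-s$.

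Let $L$ be $I$ or $J$, and let $V$ serve $L$. We claim that
\begin{equation}\label{span}
V=\operatorname{span}\{e_i^m:m\in L\}\quad\text{for every }i .
\end{equation}
Let $\pi$ be the orthogonal projection onto $V$, and put $q_i(m)=\|\pi e_i^m\|^2$. Then $\sum_mq_i(m)=|L|$. Also
\[
\sum_{m>p-s}q_i(m)\ge\dim(V\cap F_i^s)\ge g_L(s),
\]
because the left side is the sum of $\|\pi v\|^2$ over any orthonormal basis of $F_i^s$. Summation by parts gives
\[
\operatorname{tr}(\pi M_i)=\sum_mz_mq_i(m)\ge\sum_{m\in L}z_m=0 .
\]
As $z$ is strictly increasing, equality holds only if $q_i=\one_L$. The $n$ traces add up to zero, so equality holds for every $i$. This proves (\ref{span}).\smallskip

\noindent\textit{Step 4. The contradiction.}
Let $V_J$ serve $J$, and put $v=e_1^{p-b}$. By (\ref{J}) and (\ref{span}), $v$ is orthogonal to $V_J$. Since $a\le n-1$, the subspace $V_J$ contains $e_i^1,\dots,e_i^a$ for every $i$. Hence $v\in\bigcap_iF_i^{p-a}$. Choose a subspace $W$ of this intersection that contains $v$ and has dimension $p-na$. Let $V\subseteq W$ serve $I'$ for the induced flags.

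Since $p-na\in I'$, the subspace $V$ contains the line of the first induced flag. That line lies in $F_1^{b+1}$, because $W\cap F_1^{b+1}$ contains $v$. So $V\cap F_1^{b+1}\ne0$.

On the other hand $V$ serves $I$, by ($**$). By (\ref{span}) it is spanned by vectors $e_1^m$ with $m\le p-(n-1)a$. The space $F_1^{b+1}$ is spanned by the $e_1^m$ with $m\ge p-b$. As $b\le a<(n-1)a$, the two spaces meet only in $0$. This contradiction shows that $\lambda$ and $\mu$ clash. $\blacksquare$

\begin{thebibliography}{99}

\bibitem{BVW} N. Berline, M. Vergne and M. Walter, The Horn inequalities from a geometric point of view, arXiv:1611.06917 (2016).

\bibitem{BHM} A. Bogomolnaia, R. Holzman and H. Moulin, Worst case in voting and bargaining, arXiv:2104.02316 (2021). Published as: On guarantees, vetoes, and random dictators, \textit{Theoretical Economics} 18 (2023), 97--127.

\bibitem{BM} A. Bogomolnaia and H. Moulin, Guaranteed shares of benefits and costs, arXiv:2406.14198 (2024).

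\bibitem{Ful} W. Fulton, Eigenvalues, invariant factors, highest weights, and Schubert calculus, \textit{Bulletin of the American Mathematical Society} 37 (2000), 209--249.

\bibitem{Gib} A. Gibbard, Manipulation of schemes that mix voting with chance, \textit{Econometrica} 45 (1977), 665--681.

\bibitem{HZ} J. Hersch and B. Zwahlen, \'Evaluations par d\'efaut pour une somme quelconque de valeurs propres d'un op\'erateur $C=A+B$, \textit{Comptes Rendus de l'Acad\'emie des Sciences, Paris} 254 (1962), 1559--1561.

\bibitem{KN} M. Kirneva and M. N\'u\~nez, Voting by simultaneous vetoes, CREST Working Paper 2021-08.

\bibitem{Kly} A. Klyachko, Stable bundles, representation theory and Hermitian operators, \textit{Selecta Mathematica} 4 (1998), 419--445.

\bibitem{KT} A. Knutson and T. Tao, The honeycomb model of $GL_n(\mathbb C)$ tensor products I: proof of the saturation conjecture, \textit{Journal of the American Mathematical Society} 12 (1999), 1055--1090.

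\bibitem{Mou} H. Moulin, The proportional veto principle, \textit{Review of Economic Studies} 48 (1981), 407--416.

\bibitem{Mue} D. Mueller, Voting by veto, \textit{Journal of Public Economics} 10 (1978), 57--75.

\end{thebibliography}

\end{document}
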